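\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ve}{\varepsilon}
\newcommand{\WF}{\mathrm{WF}_L}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The interior problem for the spherical mean transform]{The interior problem for the spherical mean transform with centers on a convex surface}
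\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the spherical mean transform of functions supported in a bounded convex domain, with centers on the boundary, and assume that only the spheres meeting a given open subset $U$ are available. We prove that in even dimensions these data determine the function in the whole domain, however small $U$ is and without any prior knowledge. In odd dimensions they determine the function in $U$, although no local inversion formula is known for a general domain. No smoothness of the boundary is required, and the same results hold for time-gated photoacoustic data. In particular, the unique continuation property holds in even dimensions, which answers a question of Agrawal, Ambartsoumian, Krishnan and Singhal. The interior problem, which they expected to be non-unique in those dimensions, is uniquely solvable.
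\end{abstract}

\maketitle

\section{Introduction}

The spherical mean transform (SMT) assigns to a function on $\Rn$ its averages over a family of spheres. When the centers lie on a surface surrounding the support, it is the basic model of photoacoustic and thermoacoustic tomography \cite{KK1}. Planar problems arise there when line detectors are used, so both parities of $n$ are of practical interest.

In the \emph{interior problem} for a Radon-type transform, one knows only the integrals over the surfaces that meet a region of interest $U$. For the classical Radon transform the answer depends on the dimension. If $n$ is odd, the inversion formula is local and the function is determined in $U$. If $n$ is even, it is not determined even in $U$ \cite[Section VI.4]{Nat1}. Uniqueness is restored if the function is known in advance on an open part of $U$ \cite{KCND,IM}. A statement of this last kind is called a \emph{unique continuation property} (UCP).

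Much less is known for SMT. In odd dimensions there are local inversion formulas for centers on a sphere \cite{FPR} or an ellipsoid \cite{Nat2,Hal}, and these settle the interior problem for such surfaces. For other smooth convex surfaces the formulas of \cite{Nat2,Hal} contain an additional non-local smoothing term, and they do not give uniqueness. The known uniqueness theorems for restricted radii use all radii below some value, or all radii above some value \cite{FPR,SU,AGL,AGKR,DK}. Agrawal, Ambartsoumian, Krishnan and Singhal \cite{AAKS1} used their range characterization for the ball to show that UCP fails in odd dimensions. They left the even dimensional case open, and predicted that there, as for the classical transform, UCP holds and the interior problem has more than one solution \cite[Section 4]{AAKS1}.

This article solves the uniqueness question for the interior problem in every dimension and for every bounded convex domain. The first prediction turns out to be true and the second false. In even dimensions the interior data determine the function not only in $U$ but everywhere.

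The proof splits the boundary data into an early and a late part, separated by the window where they vanish. We solve the exterior Dirichlet problem for the late part, reflect the resulting wave in time, and subtract it from the original one. The difference has no singularities on the relevant rays through the center of the window, and a Holmgren-type argument then widens the window. Several tools come from earlier work. The exterior problem is used for range descriptions in \cite{KK2}, and passing from exterior waves to free ones is a standard device of scattering theory \cite{LP}. The microlocal Holmgren theorem was applied to support theorems in \cite{BQ} and, for spheres with centers on an analytic surface, in \cite{LQ}. Gaussian transforms in time are used for unique continuation in \cite{Rob}. Since our surfaces are only Lipschitz, the regularity theorem on which \cite{LQ} relies is not available. We replace it by a flux estimate, which gives regularity in a quasi-analytic class.

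The main results are stated in Section \ref{main}. Section \ref{prelim} contains notation and the known facts that we use. Section \ref{proofs} begins with a short calculation for radial functions in the plane. The part of the argument common to all dimensions is in Sections \ref{split}--\ref{cont}, the two parities are treated in Sections \ref{even} and \ref{odd}, and the flux estimate is proved in Section \ref{tech}. Section \ref{further} lists some open questions, and Appendix \ref{app} proves a weighted inequality.

\subsection{Main results}\label{main}
Throughout, $n\ge2$, $\Omega\subset\Rn$ is a bounded convex open set, and $\Gamma=\partial\Omega$. For $f\in C_c^\infty(\Omega)$ let
\[
\Rc f(x,t)=\frac1{\omega_n}\int_{\mathbb S^{n-1}}f(x+t\theta)\,\D S(\theta),\qquad \omega_n=|\mathbb S^{n-1}|.
\]
For a non-empty open set $U\subset\Omega$, the spheres centered on $\Gamma$ that meet $U$ are parametrized by
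\[
\Gamma_U=\{(p,|p-x|):p\in\Gamma,\ x\in U\}.
\]

\begin{theorem}[Interior problem for SMT]\label{thmS}
Let $f\in C_c^\infty(\Omega)$ and suppose that $\Rc f=0$ on $\Gamma_U$.
\begin{enumerate}
\item[(a)] If $n$ is even, then $f\equiv0$.
\item[(b)] If $n$ is odd, then $f=0$ in $U$.
\end{enumerate}
\end{theorem}

In photoacoustic tomography one measures the solution of
\begin{equation}\label{wave}
\Box u:=\partial_t^2u-\Delta u=0,\qquad u|_{t=0}=f,\qquad \partial_tu|_{t=0}=0.
\end{equation}
In even dimensions $u$ and $\Rc f$ are related by a non-local operator in $t$, so their restrictions to $\Gamma_U$ are different data. The conclusion is nevertheless the same.

\begin{theorem}[Interior problem for wave data]\label{thmW}
Theorem \ref{thmS} remains true if its hypothesis is replaced by $u=0$ on $\Gamma_U$.
\end{theorem}

The next two statements are special cases. For the ball, the first answers Question 1 of \cite{AAKS1} in even dimensions.

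\begin{corollary}[UCP in even dimensions]
Let $n$ be even. If $f\in C_c^\infty(\Omega)$ vanishes in $U$ and $\Rc f$ vanishes on $\Gamma_U$, then $f\equiv0$.
\end{corollary}

\begin{corollary}[An arbitrarily short interval of radii suffices]\label{ball}
Let $n$ be even, $\Omega$ the unit ball and $0<\ve<1$. Then $f\in C_c^\infty(\Omega)$ is determined by the restriction of $\Rc f$, or of $u$, to $\mathbb S^{n-1}\times(1-\ve,1+\ve)$.
\end{corollary}

\begin{remark}
The position of the interval in Corollary \ref{ball} matters. If the closure of an interval of radii does not contain $1$, then every function supported close enough to the origin has zero means for those radii.
\end{remark}

\begin{remark}
Part (b) cannot be improved to $f\equiv0$ for any $\Omega$. Indeed, the radial construction of \cite[Section 3.3]{AAKS1} works for arbitrary centers. Let $n=2k+3$, let $U=B(0,\ve)$ with $\ve<\ve'<\dist(0,\Gamma)$, and put $f(y)=\varphi^{(4k+2)}(|y|)$ with $0\ne\varphi\in C_c^\infty((\ve,\ve'))$. For $(p,t)\in\Gamma_U$, the mean $\Rc f(p,t)$ is a multiple of
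\[
\int_\ve^{\ve'}r\,\varphi^{(4k+2)}(r)\big[(r^2-(t-|p|)^2)((t+|p|)^2-r^2)\big]^k\,\D r=0.
\]
\end{remark}

\begin{remark}
Theorem \ref{thmS} extends to $f\in\mathcal E'(\Omega)$, the hypothesis being that $f$ annihilates $\varphi(|\cdot-p|)$ whenever $p\in\Gamma$ and $\varphi\in C_c^\infty(\Rb)$ satisfies $\{p\}\times\supp\varphi\subset\Gamma_U$. Convolution with a radial mollifier preserves this property after a slight shrinking of $U$.
\end{remark}

\section{Notation and Preliminaries}\label{prelim}

We may assume that $f$ is real. Fix a point of $U$, take it as the origin, and choose $\rho>0$ with
\[
B(0,3\rho)\subset U,\qquad \dist(\supp f\cup\{0\},\Gamma)\ge3\rho.
\]
Let $\ell=\operatorname{diam}\Omega$ and $\Omega^e=\Rn\setminus\overline\Omega$. We write $X=(x,t)$, and call
\[
s(x,t)=t-|x|
\]
the \emph{delay} of $X$. The data vanish at all points of $\Gamma\times\Rb$ with $|s|<3\rho$. We denote by $\Hc$ the class of smooth functions $F(x,z)$ on $\Rn\times\{\Im z\ge0\}$ that are holomorphic in $z$ for $\Im z>0$.

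\subsection{SMT and the wave equation}\label{waves}
The solution of \eqref{wave} is even in $t$. For $t>0$, with dimensional constants $c_n$,
\begin{align}
u(x,t)&=c_n\,\partial_t(t^{-1}\partial_t)^{\frac{n-3}2}\big(t^{n-2}\Rc f(x,t)\big)&&(n\text{ odd}),\label{kir}\\
u(x,t)&=c_n\,\partial_t(t^{-1}\partial_t)^{\frac{n-2}2}\int_0^t\frac{r^{n-1}\Rc f(x,r)}{\sqrt{t^2-r^2}}\,\D r&&(n\text{ even}).\label{poi}
\end{align}
Let $\Lambda=\sqrt{-\Delta}$. For $\Im z>0$, the operator $e^{\I z\Lambda}\Lambda^{-1}$ is convolution with a real multiple of $(|x|^2-z^2)^{-(n-1)/2}$. Consequently, in the region $|x|<|t|$,
\begin{equation}\label{huy}
\text{the kernel of }\ \frac{\sin t\Lambda}{\Lambda}\ \text{ vanishes for odd }n,\qquad
\text{and that of }\ \frac{\cos t\Lambda}{\Lambda}\ \text{ vanishes for even }n.
\end{equation}
The first statement is Huygens' principle.

Let $\Dc$ be $\Omega$ or $\Omega^e$; both are Lipschitz domains. If $b\in C^\infty(\Rb^{n+1})$ vanishes for large negative $t$, there is a unique $w\in C^\infty(\Rb;H^1(\Dc))$ with $\Box w=0$, $w=b$ on $\Gamma\times\Rb$, and $w=0$ for large negative $t$. We call it the \emph{forward solution}, and define backward solutions in the same way. The usual energy inequality in light cones holds. The set $\{s<s_0\}$ contains the backward light cone of each of its points, so a forward solution vanishes there if its boundary values do. The same holds for backward solutions and $\{s>s_0\}$.

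We also use the Holmgren--John theorem \cite[Theorem 8.6.8]{H1}:
\begin{enumerate}
\item[(J)] Let $G\subset\Rn$ be open and convex, $x_1\in G$, and $\Box w=0$ in $G\times\Rb$. If $w=0$ near $\{x_1\}\times(t_1,t_2)$, where $t_2\le\infty$, then $w(x,t)=0$ for $t_1+|x-x_1|<t<t_2-|x-x_1|$.
\end{enumerate}

\subsection{A quasi-analytic wave front set}
Put $L_k=(k+1)\log(k+e)$. The class $C^L$ consists of the functions that locally satisfy $|\partial^\alpha v|\le C(CL_{|\alpha|})^{|\alpha|}$. It is quasi-analytic, because $\sum1/L_k=\infty$. The corresponding wave front set $\WF(v)$ is a closed conic set, and $v$ is $C^L$ near a point exactly when $\WF(v)$ has no covector over it \cite[Section 8.4]{H1}. We need the following facts.
\begin{enumerate}
\item[(F1)] Let $B\Subset B'$ be balls and let $\mathcal C$ be a closed cone with $\WF(v)\cap(\overline{B'}\times\mathcal C)=\emptyset$. There are $\chi_N\in C_c^\infty(B')$, uniformly bounded and equal to $1$ on $B$, such that $|\widehat{\chi_Nv}(\eta)|\le C(CL_N/|\eta|)^N$ for $\eta\in\mathcal C$ \cite[Lemma 8.4.4]{H1}.
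\item[(F2)] If $\Box v=0$ in an open set, then $\WF(v)$ consists there of covectors $(\xi,\tau)$ with $|\xi|=|\tau|$ and is invariant under the bicharacteristic flow \cite[Theorems 8.6.1 and 8.6.13]{H1}.
\item[(F3)] Let $\phi$ be real analytic with $\D\phi(X_0)\ne0$. If $X_0\in\supp v$ and $v=0$ on $\{\phi>\phi(X_0)\}$ near $X_0$, then both $(X_0,\pm\D\phi(X_0))$ belong to $\WF(v)$ (\cite{H2}; see also \cite[Proposition 7.1 and Theorem 7.2]{Fur}).
\item[(F4)] Let $\psi\in C_c^\infty$ equal $1$ near $X_0$. Then $(X_0,\eta_0)\notin\WF(v)$ if, for some $c>0$,
\[
\int e^{\I\eta\cdot(X-Y)-|\eta||X-Y|^2/2}\psi(Y)v(Y)\,\D Y=O\big(e^{-c|\eta|/\log|\eta|}\big)
\]
for $X$ near $X_0$ and large $\eta$ in a conic neighborhood of $\eta_0$ \cite[Section 4]{Fur}.
\end{enumerate}

\subsection{Rays}
A \emph{ray} is a line $t\mapsto(y+t\omega,t)$ with $|\omega|=1$. The delay is non-decreasing along every ray. A ray is \emph{singular} for a real solution $v$ at one of its points if the covectors $\pm(\omega,-1)$ belong to $\WF(v)$ there. By (F2), this property persists along the ray as long as $v$ solves the equation. Moreover, $v$ is $C^L$ near every point at which it has no singular ray.

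A \emph{source ray} is a ray with $y\in\supp f$. Every singular ray of $u$ is a source ray, and the reflection $t\mapsto-t$ takes source rays to source rays. By convexity, a source ray meets $\Gamma\times\Rb$ exactly twice: it enters at a time in $[-\ell,-3\rho]$ and exits at a time in $[3\rho,\ell]$. Its \emph{exit delay} is the delay of its exit point.

If $\nu$ is the outer unit normal of a supporting hyperplane at $p\in\Gamma$, then
\begin{equation}\label{trans}
\nu\cdot(p-y)\ge3\rho\qquad\text{for }y\in\supp f\cup\{0\}.
\end{equation}
Also, $\Omega$ contains the interior of the convex hull of $p$ and $B(y,3\rho)$. These two observations give the following estimates. If a source ray exits at time $t'$ and passes through $(x,t)$ with $t>0$, then
\begin{equation}\label{near}
|t-t'|\le\frac{\ell}{3\rho}\dist(x,\Gamma).
\end{equation}
There is $\vartheta<1$ such that, for $p_0\in\Gamma$ and $x$ close to $p_0$,
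\begin{equation}\label{slope}
|x|-|p_0|\le\vartheta|x-p_0|\ \text{ if }x\in\overline\Omega,\qquad
|p_0|-|x|\le\vartheta|x-p_0|\ \text{ if }x\notin\Omega.
\end{equation}
We fix $\vartheta'\in(\vartheta,1)$.

\subsection{Some auxiliary lemmas}
For large $\kappa$ put $\mu=\kappa/\log\kappa$. Let $\chi\in C_c^\infty(\Rb)$ equal $1$ near $0$, and for $\sigma\in[\frac12,1]$ define
\[
v_\kappa(x,t)=\int\chi(t')\,e^{-\I\sigma\kappa t'-\kappa t'^2/2}\,v(x,t-t')\,\D t'.
\]
A quantity is \emph{negligible} if it is $O(e^{-c\mu})$ for some $c>0$, uniformly in $\sigma$. A change of $\chi$ changes $v_\kappa$ by $O(e^{-c\kappa})$, so the support of $\chi$ may be taken as small as we wish. The map $v\mapsto v_\kappa$ commutes with $\Box$ and with restriction to $\Gamma\times\Rb$.

Let $\Dc$ be $\Rn$, $\Omega$ or $\Omega^e$, and let $v$ be smooth in $t$ with values in $H^1$ of a relative neighborhood of $x_0\in\overline\Dc$. We say that $v$ is \emph{regular} at $(x_0,t_0)$ if, for some $r>0$, the function $v_\kappa$ and its first derivatives are negligible in $L^2(\Dc\cap B(x_0,r))$, uniformly for $|t-t_0|<r$. This is an open condition, and it makes sense at points of $\Gamma\times\Rb$.

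\begin{lemma}\label{reg}
\begin{enumerate}
\item[(a)] If $v\in\Hc$, or if $v$ is $C^L$ near $X_0$, then each derivative of $v_\kappa$ is uniformly negligible near $X_0$.
\item[(b)] If $\Box v=0$ in a full neighborhood of $X_0$ and $v$ is regular at $X_0$, then $\WF(v)$ has no covector over $X_0$ with $\tau<0$. If $v$ is also real, then it is $C^L$ near $X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Both hypotheses are stable under differentiation. If $v\in\Hc$, move the contour slightly into $\Im t'<0$ in the interval where $\chi=1$; this gives $O(e^{-c\kappa})$. If $v\in C^L$, let $N=\lfloor\ve\mu\rfloor$, replace $\chi$ by a cutoff whose $j$-th derivatives are $O((CN)^j)$ for $j\le N$, and integrate by parts $N$ times. We get the bound $C\big(C(L_N+\sqrt{N\kappa})/\kappa\big)^N$, which is $O(e^{-N})$ for small $\ve$.

(b) By (F2) we need only consider $\eta=(\xi,\tau)$ with $-\tau/|\eta|$ close to $1/\sqrt2$. Put $\kappa=|\eta|$ and $\sigma=-\tau/|\eta|$. Up to $O(e^{-c\kappa})$, the integral in (F4) is the integral in $x$ of $v_\kappa$ against a bounded function of small support. It is therefore negligible. For real $v$, the set $\WF(v)$ is invariant under $\eta\mapsto-\eta$.
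\end{proof}

\begin{lemma}\label{dep}
Let $\Dc$ be $\Omega$ or $\Omega^e$, $p_0\in\Gamma$, and $|t_1-t_0|<\delta$. Suppose that, near $\overline{B(p_0,\delta)}\times[t_0-\delta,t_0+\delta]$, the function $v$ solves $\Box v=0$ in $\Dc\times\Rb$ and has boundary values $F\in\Hc$. If $v$ is regular at $(x,t_1)$ for all $x\in\overline\Dc$ with $|x-p_0|\le\delta$, then $v$ is regular at $(p_0,t_0)$.
\end{lemma}

\begin{proof}
The function $v_\kappa-F_\kappa$ has zero boundary values. By Lemma \ref{reg}(a) and compactness, it solves the wave equation with a negligible right-hand side and has negligible Cauchy data on $(\Dc\cap B(p_0,\delta))\times\{t_1\}$. Apply the energy inequality in the cone $|x-p_0|+|t-t_1|<\delta$.
\end{proof}

\section{Proof of main results}\label{proofs}

\subsection{A preliminary calculation in the plane}
The following special case shows why uniqueness can be expected. It is not used later. Let $\Omega$ be the unit disc, $f$ radial and $g(t)=\Rc f(p,t)$. The range condition of \cite{AAKS2} reads
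\[
\int_0^{1-a}k(t,a)g(t)\,\D t=\int_{1+a}^2k(t,a)g(t)\,\D t,\qquad
k(t,a)=\frac{t}{\sqrt{((1+t)^2-a^2)((1-t)^2-a^2)}},
\]
for $0<a<1$. Suppose that $g=0$ on $(1-\ve,1+\ve)$. For $a<\ve$ the limits $1\pm a$ can be replaced by $1\pm\ve$. Both sides then continue holomorphically to $\Im a>0$ and remain equal. For $1<a<2$, the boundary value of the right side is purely imaginary, while the real part of the left side is
\[
\pm\int_0^{a-1}\frac{t\,g(t)\,\D t}{\sqrt{(a^2-(1+t)^2)(a^2-(1-t)^2)}}.
\]
This Abel-type integral must vanish, so $g=0$ on $(0,1)$. Hence $f=0$ by \cite{AGL}.

Thus the gap in the data allows us to continue an identity between the early and the late data into a range where only the early data contribute to its real part. For a general $\Omega$ there is no explicit identity to begin with, and we construct one from the wave equation.

\subsection{Splitting of the data}\label{split}
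From now on we assume the hypothesis of Theorem \ref{thmS} or of Theorem \ref{thmW}. We will use the following technical result twice. Its proof is given in Section \ref{tech}.

\begin{theorem}[Regularity at the boundary]\label{flux}
Let $v$ be a real smooth solution of $\Box v=0$ near $X_0=(p_0,t_0)$, where $p_0\in\Gamma$ and $t_0>0$. Suppose that all rays singular for $v$ at $X_0$ are source rays, and that $v$ agrees with a function of class $\Hc$ on $\Gamma\times\Rb$ near $X_0$. Then $v$ is $C^L$ near $X_0$.
\end{theorem}

\begin{lemma}\label{dec}
There are $\Psi\in\Hc$ and a real $b\in C^\infty(\Rb^{n+1})$, vanishing for $s\le\rho$, such that $\Re\Psi(x,t)$ is even in $t\in\Rb$ and
\[
u=\Psi+b\qquad\text{on }(\Gamma\times\Rb)\cap\{s>-\rho\}.
\]
If $n$ is odd, then $\Psi=0$ and $b=0$ for large $t$.
\end{lemma}

\begin{proof}
It suffices to define the functions for $x$ near $\Gamma$ and multiply them by a cutoff in $x$. Let $\beta\in C^\infty(\Rb)$ equal $0$ on $(-\infty,\rho]$ and $1$ on $[2\rho,\infty)$. For wave data, and by \eqref{kir} also for spherical means in odd dimensions, $u=0$ on $\Gamma_U$. In these cases take $\Psi=0$ and $b=\beta(s)u$. For odd $n$, Huygens' principle gives $b=0$ for large $t$.

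Now let $n$ be even and $\Rc f=0$ on $\Gamma_U$. Put $g_\pm(x,r)=\beta(\pm(r-|x|))\Rc f(x,r)$. These functions are compactly supported in $r>0$, and $\Rc f=g_++g_-$ for $x\in\Gamma$. Define $b$ by \eqref{poi} with $g_+$ in place of $\Rc f$, and set
\[
\Psi(x,z)=c_n\,\partial_z(z^{-1}\partial_z)^{\frac{n-2}2}\int_0^\infty r^{n-1}g_-(x,r)(z^2-r^2)^{-1/2}\,\D r.
\]
The root is holomorphic off $[-r,r]$ and positive for $z>r$. Derivatives can be moved onto $g_-$ by integration by parts, so $\Psi\in\Hc$. For real $t$, the real part of the integral is $\operatorname{sgn}t$ times the same integral over $0<r<|t|$. Hence $\Re\Psi$ is even. For $t>|x|-\rho$ the support of $g_-$ lies in $r<t$, and \eqref{poi} gives $u=\Psi+b$ on $\Gamma$.
\end{proof}

Let $u_l$ be the forward solution in $\Omega^e$ with boundary values $b$, and put $u_e=u-u_l$ in $\Omega^e\times\Rb$. Then
\[
u_l=0\ \text{ and }\ u_e=u\quad\text{for }s<\rho,\qquad\qquad u_e=\Psi\quad\text{on }(\Gamma\times\Rb)\cap\{s>-\rho\}.
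\]

\begin{lemma}\label{ring}
The function $u_e$ is regular at every point of $\Gamma\times\Rb$ with $s>-\rho$.
\end{lemma}

\begin{proof}
At boundary points with $|s|<\rho$ this follows from Theorem \ref{flux} applied to $u$. Let $s_1\ge\rho$ be the supremum of the numbers $s'$ such that $u_e$ is regular at all boundary points with $-\rho<s<s'$. Suppose that $s_1<\infty$, and let $(p_0,t_0)$ be a boundary point of delay $s_1$. Take a small $\delta>0$ and put $t_1=t_0-\vartheta'\delta$. Let $x\notin\Omega$ with $|x-p_0|\le\delta$. By \eqref{slope}, $0<s(x,t_1)<s_1$.

We claim that $u_e$ is regular at $(x,t_1)$. For $x\in\Gamma$ this holds by the choice of $s_1$. If $x\in\Omega^e$ and the claim fails, then $u_e$ has a singular ray at $(x,t_1)$. Follow it backward. Since $u_e=0$ for $t$ near $0$, the ray reaches $\Gamma$ at a point $(p,t')$ with $t'>0$, and it stays singular until then. By Lemma \ref{reg}(b), $u_e$ is not regular at $(p,t')$. As $s(p,t')<s_1$, we must have $s(p,t')\le-\rho$. Near such a point $u_e=u$, so the ray is a source ray exiting at $(p,t')$. Now \eqref{near} gives
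\[
s(x,t_1)\le-\rho+2(t_1-t')\le-\rho+\frac{2\ell\delta}{3\rho}<0
\]
for small $\delta$. This contradiction proves the claim.

By Lemma \ref{dep}, $u_e$ is regular at $(p_0,t_0)$. The boundary points of delay $s_1$ form a compact set and regularity is an open condition. This contradicts the choice of $s_1$.
\end{proof}

\subsection{Reflection of the late wave}\label{refl}
Extend $u_l$ by zero to $\Omega\times\Rb$ and put $J=\Box u_l$. Then $J\in C^\infty(\Rb;H^{-2}(\Rn))$ and
\begin{equation}\label{suppJ}
\supp J\subset\{(p,t'):p\in\Gamma,\ t'\ge|p|+\rho\}.
\end{equation}
Let $\chi_T(t)$ be a smooth cutoff equal to $1$ for $t\le T$ and to $0$ for $t\ge T+1$. Define
\[
Z_T(t)=\int_\Rb\frac{\sin(t-t')\Lambda}{\Lambda}\,\chi_T(t')J(t')\,\D t'.
\]
The Fourier transform of $\chi_TJ$ decreases rapidly on the light cone, so $Z_T$ is a real smooth solution of the wave equation in $\Rb^{n+1}$. The integral over $t'<t$ alone defines the retarded solution $z_T$ of $\Box z_T=\chi_TJ$. It equals $u_l$ for $t\le T$ and $Z_T$ for $t\ge T+1$.

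Call a ray \emph{remote} if it meets $\Gamma\times[T-1,T+1]$. We take $T>2\ell+2$ so large that no remote ray meets $\{|x|\le2\ell,\ |t|\le2\ell\}$.

\begin{lemma}\label{rays}
Apart from remote rays,
\begin{enumerate}
\item[(a)] every singular ray of $Z_T$ is a source ray with exit delay $\ge\rho$;
\item[(b)] every singular ray of $u-Z_T$ is a source ray with exit delay $\le-\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
A ray that is not remote avoids $\supp(\chi_TJ)$ for $t\ge T-1$. So if it is singular for $Z_T$, or for $u-Z_T$, then at time $T-\frac12$ it is singular for $u_l$, or for $u-u_l$, respectively. At that time it lies in $\Omega^e$, because in $\Omega$ we have $u_l=0$ and all source rays have left. Both $u_l$ and $u_e$ vanish in $\Omega^e$ for $t$ near $0$. Followed backward, the ray therefore remains singular until it reaches $\Gamma$, at a point $X'$ with positive time.

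In case (a), $s(X')\ge\rho$ because $u_l=0$ for $s<\rho$. By Lemma \ref{ring}, $u_e$ is $C^L$ in $\Omega^e\times\Rb$ near $X'$, so the ray is singular for $u=u_e+u_l$. In case (b), Lemma \ref{ring} gives $s(X')\le-\rho$, and $u_e=u$ near $X'$. In both cases the ray is a source ray and $X'$ is its exit point.
\end{proof}

Write $\check Z_T(x,t)=Z_T(x,-t)$, and consider
\[
v=u\,\mathbf 1_{\{t>0\}}-\check Z_T\qquad\text{in}\qquad\Oc=\{(x,t):\dist(x,\Gamma)<\rho,\ |t|<|x|+\rho\}.
\]
Since $u=0$ in $\Oc$ for $|t|<2\rho$, the function $v$ is a real smooth solution of the wave equation in $\Oc$.

\begin{lemma}\label{vrays}
\begin{enumerate}
\item[(a)] The function $v$ is $C^L$ near each $(p,t)\in\Oc$ with $p\in\Gamma$ and $t<2\rho$.
\item[(b)] A ray that is singular for $v$ at a point of $\Oc$ with $t>0$ is a source ray. It does not pass through $(0,s_0)$ for any $s_0<\rho$.
\end{enumerate}
\end{lemma}

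\begin{proof}
Remote rays and their reflections do not meet $\Oc$. For $t<2\rho$ we have $v=-\check Z_T$. By Lemma \ref{rays}(a), the remaining singular rays of this function are source rays that enter at a point $(p,t)$ with $t\le-|p|-\rho$. They exit at a time $t\ge3\rho$. This proves (a).

For $t>0$, $v$ is the reflection of $u-Z_T$, since $u$ is even. By Lemma \ref{rays}(b), a singular ray of $v$ is the reflection of a source ray with exit delay $\le-\rho$. If it passes through $(0,s_0)$, then that source ray passes through $(0,-s_0)$ and has exit delay $-s_0$. Hence $s_0\ge\rho$.
\end{proof}

Next we describe the boundary values of $v$ in the window. Let
\[
H(z)=-\I\int_\Rb e^{\I(z+t')\Lambda}\Lambda^{-1}\chi_T(t')J(t')\,\D t'.
\]
Then $H\in\Hc$, and $\Re H=-\check Z_T$ for real times. If $t>|x|-\rho$ and $(p,t')\in\supp J$, then $t+t'>|x|+|p|\ge|x-p|$. By \eqref{huy}, in the region $s>-\rho$ we have $\check Z_T=0$ for odd $n$ and $\Im H=0$ for even $n$. Define $F\in\Hc$ by
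\[
F=0\quad(n\text{ odd}),\qquad\qquad F=\Psi+H\quad(n\text{ even}).
\]
Together with Lemma \ref{dec}, this gives
\begin{equation}\label{window}
v=F\qquad\text{on }(\Gamma\times\Rb)\cap\{|s|<\rho\}.
\end{equation}

\subsection{Widening the window}\label{cont}

\begin{proposition}\label{widen}
We have $v(p,t)=F(p,t)$ for all $p\in\Gamma$ and $|t|<|p|+\rho$.
\end{proposition}

\begin{proof}
Let $S$ be the support of the restriction of $v-F$ to $(\Gamma\times\Rb)\cap\Oc$, and suppose that $S\ne\emptyset$. Fix $p\in\Gamma$. On the interval $(-|p|-\rho,2\rho)$, the function $v(p,\cdot)$ is $C^L$ by Lemma \ref{vrays}(a), and $F(p,\cdot)$ is a boundary value from the upper half-plane. So their difference has no wave front set with $\tau<0$ there \cite[Theorem 8.4.8]{H1}. By (F3) in one variable, its support in this interval is empty or the whole interval. Thus $(p,t)\in S$ with $t<\rho$ implies $(p,\rho)\in S$. In view of \eqref{window}, the delay attains its maximum on $S$, say $s_0\le-\rho$, at a point $X_0=(p_0,t_0)$ with $t_0\ge\rho$. We will show that $X_0\notin S$.

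\emph{Step 1: near $X_0$, $v$ is $C^L$ at the points of $\overline\Omega\times\Rb$ with $s>s_0$.} At boundary points this follows from Theorem \ref{flux} and Lemma \ref{vrays}(b), since $v=F$ on $\Gamma\times\Rb$ for $s>s_0$. A singular ray at an interior point is a source ray. By \eqref{near} it exits close to $X_0$, with delay $>s_0$, and we have just excluded this.

\emph{Step 2: removal of the early part.} Let $\psi\in C_c^\infty(\Oc)$ equal $1$ near $X_0$, and let $w$ be the backward solution in $\Omega$ with boundary values $\psi(v-F)$. Then $w=0$ for $s>s_0$, and $v-w$ has boundary values $F$ near $X_0$. Take a small $\delta$ and put $t_1=t_0+\vartheta'\delta$. If $x\in\overline\Omega$ and $|x-p_0|\le\delta$, then $s(x,t_1)>s_0$ by \eqref{slope}. So $v-w$ is regular at $(x,t_1)$ by Step 1. By Lemma \ref{dep}, $v-w$ is regular at $X_0$.

\emph{Step 3: Holmgren's theorem along the radial ray.} Let $x_1\in\Omega$ lie on the segment from $0$ to $p_0$, and put $X_1=(x_1,|x_1|+s_0)$. We take $x_1$ so close to $p_0$ that $X_1\in\Oc$, its time is positive, and $v-w$ is regular at $X_1$. The covector
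\[
-\D s(X_1)=(x_1/|x_1|,-1)
\]
corresponds to a ray through $(0,s_0)$. It is not in $\WF(v)$ by Lemma \ref{vrays}(b), and not in $\WF(v-w)$ by Lemma \ref{reg}(b). Hence it is not in $\WF(w)$. Since $w=0$ for $s>s_0$, (F3) shows that $w=0$ near $X_1$.

Thus $w=0$ near $\{x_1\}\times(|x_1|+s_0-\ve,\infty)$ for some $\ve>0$. By (J),
\[
w(x,t)=0\qquad\text{for }x\in\Omega,\quad t>|x_1|+|x-x_1|+s_0-\ve.
\]
As $|x_1|+|p_0-x_1|=|p_0|$, this inequality holds near $X_0$. So the boundary values of $w$ vanish near $X_0$, and $X_0\notin S$.
\end{proof}

\subsection{Even dimensions}\label{even}

\begin{proof}[Proof of part (a) of Theorems \ref{thmS} and \ref{thmW}]
Take real parts in Proposition \ref{widen}. Since $\Re H=-\check Z_T$, the contribution of the late wave cancels, and
\[
u(p,t)\,\mathbf 1_{\{t>0\}}=\Re\Psi(p,t)\qquad\text{for }p\in\Gamma,\ |t|<|p|+\rho.
\]
The left side vanishes for $t\le0$ and the right side is even in $t$. Hence $u(p,t)=0$ for $|t|<|p|+\rho$. The Cauchy data of $u$ vanish in $\Omega^e$, so the energy inequality gives $u(x,t)=0$ for $x\in\Omega^e$ and $|t|<|x|+\rho$. By (J) with $G=\Rn$, $f=0$ in $B(x,|x|+\rho)$ for every $x\in\Omega^e$. These balls cover $\Rn$.
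\end{proof}

\subsection{Odd dimensions}\label{odd}

\begin{proof}[Proof of part (b) of Theorems \ref{thmS} and \ref{thmW}]
By Huygens' principle, on each compact set $Z_T$ is independent of $T$ for large $T$. Call the limit $Z$; it is a smooth solution in $\Rb^{n+1}$. A fixed ray is not remote for large $T$, so Lemma \ref{rays} holds for $Z$ with no exceptional rays.

We first check that $Z$ has finite energy. For large $t$ we have $b=0$, so $u_l(t)\in H^1_0(\Omega^e)$ and the energy of $u_l$ is constant. Let $\zeta\in C^\infty(\Rn)$ vanish near $\overline\Omega$ and equal $1$ outside a ball. Let $Y_T$ be the free solution with the same Cauchy data at time $T$ as $\zeta u_l$. By the Sobolev inequality ($n\ge3$), the energy of $Y_T$ is bounded independently of $T$. At time $T+1$, the Cauchy data of $Y_T$ and $Z_T$ agree outside a ball that does not depend on $T$. By Huygens' principle, $Y_T=Z$ on any given compact set for large $T$. Fatou's lemma now shows that $Z$ has finite energy.

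Consider the solution
\[
W=u-Z-\check Z,
\]
which has finite energy and is even in $t$. On $\Gamma$, for $|t|<|p|+\rho$, Proposition \ref{widen} gives
\[
W(p,t)=v(p,t)+v(p,-t)=0.
\]
By Lemma \ref{rays}, the singular rays of $u-Z$ are source rays with exit delay $\le-\rho$. The same is true for $\check Z$. Indeed, a singular ray of $\check Z$ is a source ray entering at a point $(p_1,-t_1)$ with $t_1\ge|p_1|+\rho$. If it exits at $(p_2,t_2)$, then
\[
t_1+t_2=|p_1-p_2|\le|p_1|+|p_2|,
\]
so $t_2\le|p_2|-\rho$. Therefore $W(p,\cdot)$ is $C^L$ on $(|p|-\rho,\infty)$ for each $p\in\Gamma$. It vanishes on a subinterval, hence on the whole interval by quasi-analyticity. Thus $W=0$ on $\Gamma\times\Rb$.

It follows that the energy of $W$ in $\Omega$ is constant. On the other hand, the local energy of a free solution of finite energy tends to zero, by Huygens' principle and the density of compactly supported data. Hence $W=0$ in $\Omega\times\Rb$, and $f=2Z(\cdot,0)$ in $\Omega$. If $|x|<\rho$ and $(p,t')\in\supp J$, then $t'>|x-p|$ by \eqref{suppJ}. So $Z(x,0)=0$ by \eqref{huy}. Thus $f$ vanishes near the origin, which was an arbitrary point of $U$.
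\end{proof}

\subsection{Proof of the regularity theorem}\label{tech}
The idea is that a wave whose singularities all leave $\Omega$ has a positive flux through $\Gamma$, whereas small boundary values force this flux to be small. To avoid microlocal analysis on $\Gamma$ itself, we average the flux over translates of $\Gamma$.

\begin{proof}[Proof of Theorem \ref{flux}]
Let $\Theta$ be the compact set of directions of the rays singular for $v$ at $X_0$. We may assume that it is not empty. Put $c=\rho/\ell$. By \eqref{trans}, $\omega\cdot\nu\ge c$ whenever $\omega\in\Theta$ and $\nu$ is an outer normal at a point of $\Gamma\cap B(p_0,2\rho)$. For all such $\nu$ we therefore have $\xi\cdot\nu\ge c_0:=c/8$ on the compact set
\[
K=\Big\{(\xi,\tau):\tfrac14\le-\tau\le\tfrac54,\ \ \dist(\xi/|\tau|,\Theta)\le c/2\Big\}.
\]
Write $B_r=B(X_0,r)$. Choose $r\le\rho$ so small that the hypotheses on the equation and on the boundary values hold near $\overline{B_{4r}}$, and all singular directions over $\overline{B_{4r}}$ are within $c/4$ of $\Theta$. Let $V=v_\kappa$. It solves the wave equation in $B_{2r}$, and each of its derivatives is bounded by a power of $\kappa$.

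\emph{Step 1: localization in frequency.} We claim that, for some $\delta>0$,
\begin{equation}\label{loc}
V=V_0+O(e^{-\delta\mu})\ \text{ in }C^1(B_{2r}),\qquad |V|\le Ce^{-\delta\mu}\ \text{ on }(\Gamma\times\Rb)\cap B_{2r},
\end{equation}
where $\supp\widehat{V_0}\subset\kappa K$ and $\|V_0\|_{H^1(\Rb^{n+1})}\le C\kappa^C$. The second estimate follows from Lemma \ref{reg}(a). For the first, apply (F1) to $B_{3r}\Subset B_{4r}$ and the cone
\[
\mathcal C=\{|\xi|\ge2|\tau|\}\cup\{\tau<0,\ \dist(\xi/|\tau|,\Theta)\ge c/2\}.
\]
Take $N=\lfloor\ve_0\mu\rfloor$ with $\ve_0$ so small that $CL_N\le\kappa/(4e)$. Up to $O(e^{-c'\kappa})$, $V$ agrees in $B_{2r}$ with the inverse Fourier transform of
\[
(2\pi/\kappa)^{1/2}\,e^{-(\tau+\sigma\kappa)^2/(2\kappa)}\,\widehat{\chi_Nv}(\xi,\tau).
\]
Let $V_0$ be the contribution of $\kappa K$. At any other point $\eta=(\xi,\tau)$ one of two things happens. Either $\eta\in\mathcal C$ and $|\eta|\ge\kappa/4$, and then $|\widehat{\chi_Nv}(\eta)|\le Ce^{-N}(\kappa/(4|\eta|))^N$. Or else $|\tau+\sigma\kappa|\ge\kappa/4$ and $|\xi|\le2|\tau|+\kappa$, and then the Gaussian factor is exponentially small. Both contributions are negligible in $C^1$.

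\emph{Step 2: the weights.} Let $a$ be the constant of Lemma \ref{garding} for $K$ and $c_0$, and let $R=2\ell$. Let $0<\ve\le\min(a,\delta/r)$, to be fixed below. Put $\lambda=a\mu$ and
\[
E(X)=e^{-\ve\mu\min(|X-X_0|,r)},\qquad m=E-e^{-\ve\mu r},\qquad q_p(X)^2=E(X)\,e^{-\lambda\min(|x-p|,R)}\quad(p\in\Gamma).
\]
The function $m$ is Lipschitz and supported in $\overline{B_r}$, and $|\nabla m|\le\ve\mu E$. Each $q_p$ satisfies the hypothesis of Lemma \ref{garding}, and $q_p^2=Ee^{-\lambda|x-p|}$ in $B_r$. Set
\[
\Gamma'=\Gamma\cap B(p_0,2r),\qquad I=\int_{\Gamma'}\|q_pV_0\|^2_{L^2(\Rb^{n+1})}\,\D S(p).
\]
We write $\mathcal E$ for any term that is $O(\kappa^Ce^{-\ve r\mu})$. In the integrals below, $V$ may be replaced by $V_0$ at the cost of $\mathcal E$, by \eqref{loc}. Points $p\in\Gamma\setminus\Gamma'$ also contribute only $\mathcal E$, since for them $e^{-\lambda|x-p|}\le e^{-a r\mu}$ in $B_r$.

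The vector field $j=\Im(\overline V\nabla_xV,\,-\overline V\partial_tV)$ is divergence free. For $h\in\Rn$, the divergence theorem gives
\[
\Phi(h):=\int_{(\Gamma+h)\times\Rb}m\,\Im(\overline V\partial_\nu V)\,\D S\,\D t=\int_{(\Omega+h)\times\Rb}\nabla m\cdot j\,\D X.
\]
By \eqref{loc}, $\Phi(0)=\mathcal E$. We estimate $A=\int e^{-\lambda|h|}\Phi(h)\,\D h$ from both sides.

\emph{Step 3: lower bound.} By the first expression for $\Phi$, with $x=p+h$,
\[
A=\int_\Gamma\int e^{-\lambda|x-p|}\,m\,\Im(\overline V\partial_{\nu(p)}V)\,\D X\,\D S(p).
\]
The weight $e^{-\lambda|x-p|}m$ differs from $q_p^2$ by at most $e^{-\ve r\mu}$ everywhere. For each $p\in\Gamma'$ the direction $\nu(p)$ is constant in the inner integral, so Lemma \ref{garding} applies and gives
\begin{equation}\label{low}
A\ge\tfrac14c_0\kappa I+\mathcal E.
\end{equation}

\emph{Step 4: upper bound.} For $x\notin\Gamma$, let $\Dc_x$ be the component of $\Rn\setminus\Gamma$ that does not contain $x$. For large $\lambda$,
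\begin{equation}\label{layer}
\int_{\Dc_x}e^{-\lambda|x-y|}\,\D y\le\frac C\lambda\int_\Gamma e^{-\lambda|x-p|}\,\D S(p).
\end{equation}
Indeed, if $\dist(x,\Gamma)\le1/\lambda$, the left side is at most $C\lambda^{-n}$, and the integral on the right is at least $C^{-1}\lambda^{1-n}$ because $\Gamma$ is Lipschitz. Otherwise, apply the divergence theorem in $\Dc_x$ to the field
\[
-g(|y-x|)\frac{y-x}{|y-x|},\qquad g(t)=t^{1-n}\int_t^\infty t'^{\,n-1}e^{-\lambda t'}\,\D t'.
\]
Its divergence is $e^{-\lambda|y-x|}$, and $g(t)\le C\lambda^{-1}e^{-\lambda t}$ for $t\ge1/\lambda$. This proves \eqref{layer}.

By the second expression for $\Phi$, the difference $\Phi(h)-\Phi(0)$ is bounded by the integral of $|\nabla m||j|$ over the points with $x-h\in\overline{\Dc_x}$. Integrating in $h$ and using \eqref{layer} and then Lemma \ref{garding}, we obtain
\begin{equation}\label{up}
A\le\frac{C\ve\mu}{\lambda}\int_\Gamma\int_{B_r}q_p^2\,|V||\nabla V|\,\D X\,\D S(p)+\mathcal E\le\frac{C_1\ve}{a}\,\kappa I+\mathcal E,
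\end{equation}
where $C_1$ does not depend on $\ve$ or $\kappa$.

\emph{Step 5: conclusion.} Fix $\ve$ so that also $C_1\ve/a\le c_0/8$. Then \eqref{low} and \eqref{up} give $I=O(\kappa^Ce^{-\ve r\mu})$. Let $r'=\ve r/(6a)$. For $X\in B_{r'}$ and $p\in\Gamma\cap B(p_0,r')$ we have $q_p(X)^2\ge e^{-\ve r\mu/2}$. Hence $V_0$, and with it $V$, is negligible in $L^2(B_{r'})$. By interpolation with the polynomial bounds on its derivatives, $V$ is negligible in $C^1$ on a smaller ball. So $v$ is regular at $X_0$, and Lemma \ref{reg}(b) completes the proof.
\end{proof}

\section{Concluding remarks and further directions}\label{further}
\begin{itemize}
\item Theorem \ref{thmS}(a) fails for centers on a line in the plane. The map $y\mapsto(y_1,|y|^2)$ sends the half-plane $y_2>0$ diffeomorphically onto a convex region, and sends the semicircles centered on $y_2=0$ to segments of straight lines. The classical counterexamples of \cite[Section VI.4]{Nat1} therefore carry over. The analogy with the classical Radon transform is valid for a flat detector and breaks down for a closed one.

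\item The results concern uniqueness only, and the proof gives no reconstruction formula or stability estimate. It would be useful to know the stability of the recovery of $f$ in $U$, particularly in $\Rb^3$ for surfaces other than ellipsoids.

\item Convexity ensures that rays from the support leave $\Omega$ transversally and do not return. We do not know whether the theorems hold for all bounded domains. The constant sound speed enters through \eqref{huy}, and the case of a variable speed is also open.
\end{itemize}

\appendix
\section{A weighted inequality for band-limited functions}\label{app}

The following form of G\aa rding's inequality allows weights that are only Lipschitz. The factor $\log\kappa$ in its hypothesis is the reason for our choice of the class $C^L$. The cutoffs in the proof are the usual iterated convolutions \cite[Section 1.3]{H1}.

\begin{lemma}\label{garding}
Let $K\subset\Rb^d$ be compact and $c_0>0$. There are $a,C>0$ such that the following holds for every $R>0$ and all $\kappa\ge\kappa_0(K,c_0,R)$, with $\mu=\kappa/\log\kappa$. Let $q>0$ satisfy
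\[
|\log q(X)-\log q(Y)|\le a\mu\min(|X-Y|,R),
\]
and let $V\in L^2(\Rb^d)$ with $\supp\widehat V\subset\kappa K$. Then $\|q\nabla V\|\le C\kappa\|qV\|$. Moreover, for every unit vector $e$ such that $\eta\cdot e\ge c_0$ on $K$,
\[
\Im\int q^2\,\overline V\,\partial_eV\,\D X\ge\tfrac14c_0\kappa\,\|qV\|^2.
\]
\end{lemma}

\begin{proof}
Choose $\theta\in C_c^\infty(\Rb^d)$ with $0\le\theta\le1$, equal to $1$ within distance $c_0/4$ of $K$ and supported within distance $c_0/2$. Let $\gamma=c_0/(8\sqrt d)$. Let $\varphi$ be the convolution of the uniform probability measures on the centered cubes of half-side $\gamma/(k\log\kappa)$, $1\le k\le\kappa$. It is even and supported in $B(0,c_0/4)$.

The Fourier transform of $\varphi$ at $Y$ is a product of factors of modulus at most $1$. The $k$-th factor is at most $\frac12$ when $k\le\gamma|Y|/(2\sqrt d\log\kappa)$. So, with $a=\gamma\log2/(2\sqrt d)$ and $\kappa$ large,
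\begin{equation}\label{decay}
|\widehat\varphi(Y)|\le4\exp\big(-a\min(|Y|,R\kappa)/\log\kappa\big).
\end{equation}

Let $P$ be the constant $1$ or a linear function $\eta\cdot e$ with $|e|=1$, and put $S_P=(P\theta)*\varphi$. Since $\varphi$ is even, $S_P=P$ on $K$. Hence $P(D/\kappa)V=S_P(D/\kappa)V$, where $D=-\I\nabla$. The inverse Fourier transform $k_P$ of $S_P$ is the product of $\widehat\varphi$ and a Schwartz function that does not depend on $\kappa$. With $W=qV$,
\[
qP(D/\kappa)V-S_P(D/\kappa)W=\int k_P(Y)\Big(\frac{q(X)}{q(X-Y/\kappa)}-1\Big)W(X-Y/\kappa)\,\D Y.
\]
The expression in parentheses is at most $\frac{a|Y|}{\log\kappa}\exp\big(a\min(|Y|,R\kappa)/\log\kappa\big)$ in modulus. By \eqref{decay} and Minkowski's inequality,
\begin{equation}\label{comm}
\|qP(D/\kappa)V-S_P(D/\kappa)W\|\le\frac{C}{\log\kappa}\|W\|.
\end{equation}
The symbols $S_P$ are uniformly bounded, which gives the first assertion.

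If $\eta\cdot e\ge c_0$ on $K$, then $\eta\cdot e\ge c_0/2$ on $\supp\theta$, and so $S_{\eta\cdot e}\ge\frac12c_0S_1$. Applying \eqref{comm} first with $P=\eta\cdot e$ and then with $P=1$, we find
\[
\frac1\kappa\Im\int q^2\overline V\partial_eV\,\D X\ge\frac{c_0}2\langle S_1(D/\kappa)W,W\rangle-\frac C{\log\kappa}\|W\|^2\ge\Big(\frac{c_0}2-\frac{C'}{\log\kappa}\Big)\|W\|^2.\qedhere
\]
\end{proof}

\end{document}
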